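\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\csi}{\mathbin{\natural}}
\newcommand{\fg}[1]{\langle #1\rangle}

\begin{document}

\title{Uncountably Many End-Sums via the Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{End-sum, connected sum at infinity, proper homotopy, fundamental group, solenoid.}
\subjclass[2020]{Primary 57R19; Secondary 55P57.}

\begin{abstract}
We give a short proof of a theorem of Calcut, Guilbault, and Haggerty: a single pair of one-ended, open $4$-manifolds can have end-sums of uncountably many proper homotopy types. In our examples, every end-sum has free fundamental group of rank three, and the choice of ray is recorded by the conjugacy classes that are represented near infinity. The theorem follows because this group has only countably many automorphisms. The topological tools are general position and van Kampen's theorem.
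\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The purpose of this note is to prove the following theorem of Calcut, Guilbault, and Haggerty~\cite{cgh} by elementary means.

\begin{maintheorem}
There is a pair of one-ended, open $4$-manifolds $M$ and $N$ whose end-sums represent uncountably many proper homotopy types.
\end{maintheorem}

Our manifolds are smooth and oriented. The first is the complement of a compact set in $(S^1\times S^3)\#(S^1\times S^3)$, and the second is $S^1\times\R^3$. We obtain continuum many proper homotopy types, and the same proof works in every dimension $m\geq4$.\\

End-sum, introduced by Gompf~\cite{gompf}, joins two open manifolds along a chosen ray in each. For one-ended, oriented summands, the choice of rays does not matter in dimension two~\cite{ac}, nor in dimensions four and higher when the ends are Mittag-Leffler~\cite{cg}. In dimension three, Myers~\cite{myers} used knotted rays to obtain uncountably many homeomorphism types. Siebenmann conjectured that the choice can matter in higher dimensions as well~\cite[p.~1805]{cks}. Calcut and Haggerty~\cite{ch} confirmed this, and the Main Theorem strengthens their result.\\

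The proof in~\cite{cgh}, which is the only earlier one we know, distinguishes end-sums by their end-cohomology algebras. It requires King's theorem on the algebra of an end-sum (see also Bass and Calcut~\cite{bc}), a computation of ray-fundamental classes, and results on duals and heights in infinitely generated abelian groups. That group theory is needed to extract from an uncountable algebra something that every isomorphism preserves.\\

We choose different summands, for which all of these steps can be omitted. To each $2$-adic integer $x$ we associate an end-sum $W_x$ whose fundamental group is the free group on $a$, $t$, and $b$. Let $x_j$ be the residue of $x$ modulo $2^j$. We show that the words
\[
t^{x_j}at^{-x_j}b\qquad (j=0,1,2,\ldots)
\]
are represented by loops tending to infinity in $W_y$ if and only if $y=x$. A proper homotopy equivalence may change these words by an automorphism of the free group, but there are only countably many automorphisms. So, each proper homotopy type occurs for only countably many $x$. In contrast with~\cite{cgh}, we compute no invariant that separates a specified pair of end-sums. The count makes this unnecessary.\\

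The ingredients have a history. It is well known that the fundamental group at infinity can depend on the base ray, and our $M$ is modeled on the standard example, a solenoid with a circle attached. See Geoghegan~\cite[Ch.~16]{geoghegan} and Guilbault~\cite{guilbault}; the corresponding phenomenon in shape theory is due to Borsuk~\cite{borsuk}. As in~\cite[\S~6]{cgh}, we vary a ray by inserting loops farther and farther out. The final count is the familiar one by which uncountably many normal subgroups of a finitely generated group yield uncountably many nonisomorphic quotients.\\

Section~\ref{sec:conventions} fixes terminology. Section~\ref{sec:summands} constructs the summands and the rays. Section~\ref{sec:escaping} studies loops near infinity in the resulting end-sums. Section~\ref{sec:proof} proves the Main Theorem and then adapts the argument to dimension three.

\section{Conventions, End-sum, and Escaping Sequences}
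\label{sec:conventions}

\subsection{Conventions}

Manifolds are smooth, connected, and oriented. An \emph{open} manifold is noncompact and has empty boundary. A map is \emph{proper} if compact sets have compact preimages, and a \emph{ray} is a smooth, proper embedding of $[0,\infty)$. Paths are concatenated from left to right. We identify free homotopy classes of loops with conjugacy classes in the fundamental group. The dimension $m\geq4$ is fixed until \S~\ref{ssec:three}.

\subsection{End-sum}

Let $r$ and $s$ be rays in open $m$-manifolds $M$ and $N$. Their closed regular neighborhoods $\nu r\subset M$ and $\nu s\subset N$ are closed subsets diffeomorphic to the half-space $\R^m_+$. Put $\widehat M=M-\Int\nu r$ and $\widehat N=N-\Int\nu s$. The \emph{end-sum} is
\[
(M,r)\csi(N,s)=\widehat M\cup_P\widehat N,
\]
where $P\approx\R^{m-1}$ denotes both $\partial\nu r$ and $\partial\nu s$, identified by an orientation reversing diffeomorphism.

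\subsection{Escaping sequences}

A sequence of points or loops in a manifold $W$ \emph{diverges} if each compact subset of $W$ meets only finitely many of its terms. A sequence $(g_j)$ in $\pi_1(W)$ \emph{escapes} in $W$ if there is a divergent sequence of loops $(\gamma_j)$ such that $\gamma_j$ represents the conjugacy class of $g_j$. A proper map takes divergent sequences to divergent sequences. Hence, \emph{it takes escaping sequences to escaping sequences}. This is all the proper homotopy theory we need.

\section{The Summands and Their Rays}
\label{sec:summands}

Let $N=S^1\times\R^{m-1}$, which is open and one-ended. Fix a ray $s$ in $N$ and a generator $b$ of $\pi_1(N)$.\\

Let $X=(S^1\times S^{m-1})\#(S^1\times S^{m-1})$, with basepoint $*$. The group $F=\pi_1(X,*)$ is free on two generators $a$ and $t$. Consider the subgroups
\[
H_j=\fg{a,t^{2^j}},\qquad F=H_0\geq H_1\geq H_2\geq\cdots.
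\]
We choose compact, connected, codimension-$0$ submanifolds $V_j\subset X$ such that $*\in\Int V_j$ and the image of $\pi_1(V_j,*)$ in $F$ is $H_j$. Start with $V_0=X$. Given $V_j$, general position provides an embedded figure eight $\Gamma_{j+1}\subset\Int V_j$ with vertex $*$ whose loops represent the elements $a$ and $t^{2^{j+1}}$ of $H_j$. Let $V_{j+1}\subset\Int V_j$ be a regular neighborhood of $\Gamma_{j+1}$. Define
\[
K=\bigcap_{j\geq0}V_j,\qquad M=X-K,\qquad U_j=(\Int V_j)-K.
\]
The sets $M=U_0\supset U_1\supset\cdots$ are open and nonempty, each $M-U_j=X-\Int V_j$ is compact, and each compact subset of $M$ misses some $U_j$.

\begin{lemma}\label{lem:U}
Each $U_j$ is connected, and $U_j\hookrightarrow V_j$ induces an isomorphism of fundamental groups. In particular, $M$ is a one-ended, open manifold and $\pi_1(M)\cong F$.
\end{lemma}

\begin{proof}
Let $k>j$. Since $V_k$ is a regular neighborhood of $\Gamma_k$, the inclusion of $(\Int V_j)-V_k$ in $(\Int V_j)-\Gamma_k$ is a homotopy equivalence. Since $\Gamma_k$ has codimension at least three, paths and homotopies of paths can be pushed off it. Thus, $(\Int V_j)-V_k$ is connected, and its inclusion in $V_j$ is an isomorphism on $\pi_1$. Both properties pass to the increasing union of these open sets, which is $U_j$.
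\end{proof}

For each $j$, fix a point $p_j\in(\Int V_j)-V_{j+1}$ and a path $\lambda_j$ in $V_j$ from $*$ to $p_j$. We use $\lambda_0$ to identify $\pi_1(M,p_0)$ with $F$.\\

A \emph{$2$-adic integer} is a sequence $x=(x_0,x_1,\ldots)$ of integers with $0\leq x_j<2^j$ and $x_{j+1}\equiv x_j\pmod{2^j}$. There are continuum many of these. Define
\[
L_j(x)=t^{x_j}H_jt^{-x_j}=\fg{t^{x_j}at^{-x_j},\,t^{2^j}}.
\]

\begin{lemma}\label{lem:ray}
For each $2$-adic integer $x$, there is a ray $r_x$ in $M$ such that the following hold for all $j$. First, $r_x(j)=p_j$ and $r_x([j,\infty))\subset U_j$. Second, when the basepoint is moved along $r_x$ to $p_0$, the image of $\pi_1(U_j,p_j)$ in $F$ is $L_j(x)$.
\end{lemma}

\begin{proof}
The element $t^{x_{j+1}-x_j}$ lies in $H_j$, so it is represented by a loop $\omega_j$ in $V_j$ based at $*$. By Lemma~\ref{lem:U}, the path $\lambda_j^{-1}\omega_j\lambda_{j+1}$ from $p_j$ to $p_{j+1}$ is homotopic rel endpoints to a path in $U_j$. Let $r_x$ traverse the latter path on $[j,j+1]$. Then $r_x$ is proper, and a small perturbation fixing the points $p_j$ makes it a smooth embedding.

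The path $\lambda_0\cdot r_x|_{[0,j]}$ is homotopic in $X$, rel endpoints, to $\omega_0\cdots\omega_{j-1}\lambda_j$. By Lemma~\ref{lem:U}, moving the basepoint along $\lambda_j$ carries $\pi_1(U_j,p_j)$ onto $H_j$. The loop $\omega_0\cdots\omega_{j-1}$ represents $t^{x_j}$, so the image in question is $t^{x_j}H_jt^{-x_j}$.
\end{proof}

\section{Escaping Sequences in the End-Sums}
\label{sec:escaping}

Fix $x$, write $r=r_x$, and let
\[
W_x=(M,r)\csi(N,s)=\widehat M\cup_P\widehat N.
\]
The sets $\nu r$, $\nu s$, and $P$ are contractible, so they may serve as basepoints of $M$, $N$, and $W_x$. For example, a path in $M$ with both endpoints in $\nu r$ represents a well-defined element of $F$, obtained by joining the endpoints to $p_0$ within $\nu r$. A half-space deformation retracts to its boundary, so $\widehat M\hookrightarrow M$ and $\widehat N\hookrightarrow N$ are homotopy equivalences. Van Kampen's theorem therefore identifies $\pi_1(W_x)$ with the group
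\[
G=F*\fg{b},
\]
which is free on $a$, $t$, and $b$. Under this identification, a path in $\widehat M$ or $\widehat N$ with endpoints in $P$ represents the same element in $W_x$ as it does in $M$ or $N$. Define
\[
w_j(x)=t^{x_j}at^{-x_j}b\in G.
\]

\begin{proposition}\label{prop:escape}
\leavevmode
\begin{enumerate}
\item[(i)] The sequence $(w_j(x))$ escapes in $W_x$.
\item[(ii)] If $(g_j)$ escapes in $W_x$ and $k\geq0$, then $g_j$ is conjugate into $\fg{L_k(x),b}$ for all large $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $k$, the set $\nu r-U_k$ is compact. So, deleting a large closed half-ball from $\nu r\approx\R^m_+$ leaves a path connected set $A_k\subset U_k$. Any point of $A_k$ can be joined to $p_k$ within $\nu r\cap U_k$: travel in $A_k$ to a distant point of $r$, and then return along $r$. Hence, Lemma~\ref{lem:ray} gives the following.
\begin{itemize}
\item[($\ast$)] Each path in $U_k$ with endpoints in $A_k$ represents an element of $L_k(x)$. Each element of $L_k(x)$ is represented by a loop in $U_k$ based at any prescribed point of $A_k$.
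\end{itemize}

(i) Choose points $q_j\in P\cap A_j$. They diverge in $M$, hence in $P$, and hence in $N$. By~($\ast$), there is a loop $\alpha_j$ in $U_j$, based at $q_j$, that represents $t^{x_j}at^{-x_j}$. Let $\beta_j$ be the circle $S^1\times\{\text{point}\}\subset N$ through $q_j$, oriented to represent $b$. The sequences $(\alpha_j)$ and $(\beta_j)$ diverge in $M$ and $N$ respectively.

After a small perturbation fixing $q_j$, each of these loops meets $P$ finitely many times. Replace each excursion into $\Int\nu r$ or $\Int\nu s$ by a path in $P\approx\R^{m-1}$ that has the same endpoints and comes no closer to the origin than the closer endpoint. This is possible since $m-1\geq2$. The elements represented are unchanged, since $\nu r$ and $\nu s$ are contractible. The sequences still diverge, since the endpoints of the excursions tend to infinity in $P$ as $j\to\infty$. Now $\alpha_j$ lies in $\widehat M$ and $\beta_j$ lies in $\widehat N$. The loops $\alpha_j\beta_j$ diverge in $W_x$ and represent the elements $w_j(x)$.

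(ii) For all large $j$, the conjugacy class of $g_j$ is represented by a loop that misses the compact set $(\widehat M-U_k)\cup(P-A_k)$. We may take this loop transverse to $P$. If it misses $P$, then it lies in the connected set $U_k\subset M$ or in $N$, so $g_j$ is conjugate into $L_k(x)$ or $\fg{b}$. Otherwise, it is a concatenation of finitely many paths with endpoints in $P\cap A_k$, each lying in $\widehat M\cap U_k$ or in $\widehat N$. The former represent elements of $L_k(x)$ by~($\ast$), and the latter represent powers of $b$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

\subsection{Counting the end-sums}

\begin{lemma}\label{lem:dihedral}
If $(w_j(x))$ escapes in $W_y$, then $x=y$.
\end{lemma}

\begin{proof}
Fix $k\geq1$. Let $D$ be the dihedral group generated by a rotation $\tau$ of order $2^k$ and a reflection $\sigma$. Define $\rho\colon G\to D$ by
\[
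\rho(t)=\tau,\qquad\rho(a)=\tau^{-y_k}\sigma\tau^{y_k},\qquad\rho(b)=\sigma.
\]
Then $\rho$ maps $\fg{L_k(y),b}$ onto $\{1,\sigma\}$. By Proposition~\ref{prop:escape}(ii), $\rho(w_j(x))$ is conjugate to $1$ or $\sigma$ for all large $j$. On the other hand,
\begin{equation}\label{eq:rotation}
\rho(w_j(x))=\tau^{x_j-y_k}\,\sigma\,\tau^{y_k-x_j}\,\sigma=\tau^{2(x_j-y_k)}
\end{equation}
is a rotation, so it must be trivial. Thus $x_j\equiv y_k\pmod{2^{k-1}}$ for all large $j$, which means that $x_{k-1}=y_{k-1}$. As $k$ was arbitrary, $x=y$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Fix a $2$-adic integer $z$, and let $E$ be the set of all $x$ such that $W_x$ is proper homotopy equivalent to $W_z$. For each $x\in E$, choose a proper homotopy equivalence $f_x\colon W_x\to W_z$. After a choice of path between basepoints, it induces an automorphism $\varphi_x$ of $G$.

Suppose that $\varphi_x=\varphi_y$. Then $f_x$, followed by a proper homotopy inverse of $f_y$, is a proper map $W_x\to W_y$ that fixes every conjugacy class of $G$. The sequence $(w_j(x))$ escapes in $W_x$ by Proposition~\ref{prop:escape}(i), so it escapes in $W_y$. By Lemma~\ref{lem:dihedral}, $x=y$.

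Hence, $x\mapsto\varphi_x$ is injective on $E$. An automorphism of the countable group $G$ is determined by its values on three generators, so $E$ is countable. There are continuum many $2$-adic integers, and therefore the end-sums $W_x$ of $M$ and $N$ represent continuum many proper homotopy types. The case $m=4$ is the Main Theorem.
\end{proof}

\subsection{A variation in dimension three}\label{ssec:three}

The analogue of the Main Theorem in every dimension $m\geq3$ is also treated in~\cite[\S~7]{cgh}. We have covered $m\geq4$, and we finish by showing that the same construction works for $m=3$.\\

In this case paths can still be pushed off a graph, but homotopies cannot. So, each $U_j$ is connected and $\pi_1(U_j)\to\pi_1(V_j)$ is merely surjective. Each $\pi_1(W_x)$ is identified with the countable group $\Pi=\pi_1(M)*\fg{b}$, and $M\hookrightarrow X$ induces a surjection $\kappa\colon\Pi\to G$. Read the class of each loop through $\kappa$. The proofs of Lemma~\ref{lem:ray} and Proposition~\ref{prop:escape} then apply unchanged and give:
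\begin{enumerate}
\item[(i$'$)] some escaping sequence $(u_j)$ in $W_x$ satisfies $\kappa(u_j)=w_j(x)$;
\item[(ii$'$)] if $(g_j)$ escapes in $W_y$ and $k\geq0$, then $\kappa(g_j)$ is conjugate into $\fg{L_k(y),b}$ for all large $j$.
\end{enumerate}

We need a substitute for finite generation. With $\Z/2$ coefficients and $j\geq1$, duality gives an exact sequence
\[
H^1(V_j)\cong H_2(X,X-V_j)\longrightarrow H_1(X-V_j)\longrightarrow H_1(X)
\]
whose outer terms have dimension two. So, $H_1(M;\Z/2)=\varinjlim H_1(X-V_j;\Z/2)$ has dimension at most four, and some finite set $S\subset\Pi$ generates $\Pi$ modulo squares. By the Burnside basis theorem~\cite[5.3.2]{robinson}, a set that generates a finite $2$-group modulo squares generates that group. Consequently, two homomorphisms from $\Pi$ to a finite $2$-group $D$ that agree on $S$ are equal: the image of $\Pi$ in $D\times D$ is generated by the image of $S$, which lies in the diagonal.\\

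Define $E$ and the automorphisms $\varphi_x$ of $\Pi$ as before. There are countably many possible restrictions $\varphi_x|_S$, so it suffices to show that $\varphi_x|_S=\varphi_y|_S$ implies $x=y$. In that situation, $\theta=\varphi_y^{-1}\varphi_x$ fixes $S$ pointwise. Hence $\rho\kappa\theta=\rho\kappa$ for each homomorphism $\rho$ in the proof of Lemma~\ref{lem:dihedral}. Up to conjugation, $\theta$ is induced by a proper map $W_x\to W_y$, so $(\theta(u_j))$ escapes in $W_y$. By~(ii$'$), the element $\rho(w_j(x))=\rho\kappa\theta(u_j)$ is conjugate to $1$ or $\sigma$ for all large $j$. Equation~\eqref{eq:rotation} again gives $x=y$.

\end{document}
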